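\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gM}{\mathfrak{M}}
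\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Loc}{\mathscr{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\OO}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bs}{{\tiny $\blacksquare$}}

\begin{document}

\title[The complex structure via nuclearity]{The complex structure of real and quaternionic \\ local quantum theories \\ via phase space nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sol\`er's theorem allows quantum theories over the real numbers, the complex numbers and the quaternions, yet only complex theories are observed. For elementary particles, Moretti and Oppio derived the complex structure from Poincar\'e symmetry and the non-negativity of the squared mass. For composite and interacting systems we derive it from another principle: a bounded region carries few states of bounded frequency. This is the nuclearity condition of Buchholz and Wichmann, and it can be stated without an imaginary unit. We prove that every homogeneous nuclear local theory without superselection rules, on a real or quaternionic Hilbert space, is complex unless all its local algebras are finite of type I. Neither relativity nor a spectrum condition is assumed. For non-trivial Poincar\'e covariant nets in three or more dimensions there is no exception. The same principle yields the complex tensor product for identical subsystems, the quantum Noether theorem and the antilinearity of time reversal. Together with Fredenhagen--Hertel compactness it also yields the positivity of the energy.
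\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%

\section{Introduction}

\subsection{Physical motivations for a phase space approach}

By Sol\`er's theorem \cite{soler}, a lattice of quantum propositions which satisfies the standard axioms and admits an infinite orthonormal sequence is the projector lattice of a Hilbert space over $\R$, $\C$ or $\bH$. Nothing in the lattice favours $\C$. Ghiloni, Moretti and Perotti \cite[Sect.~1.1]{GMP} single out two difficulties of the other choices (see also \cite{adler}). First, the generator of a continuous symmetry is anti self-adjoint, and without a preferred imaginary unit it determines no conserved observable, so Noether's theorem fails. Second, quaternionic Hilbert spaces have no natural tensor product, so it is unclear how systems are composed. Those authors expect that the laws of physics select a complex structure, possibly the same one for all generators. The problem is to say which law does so.

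The idea of an operator playing the role of $i$ goes back to Stueckelberg \cite{stueckelberg}. Such an operator can be obtained by postulating the desired conclusion in another form, namely a correspondence between observables and generators \cite{AS}, or the rule that local measurements determine the state of a composite system \cite{BaWi}. Experiments on networks distinguish real from complex theories \cite{renou}, provided that independent sources are described by product states, an assumption which is under debate \cite{HW}.

A derivation from the dynamics was given by Moretti and Oppio, in \cite{MO1} for real and in \cite{MO2} for quaternionic Hilbert spaces. They consider an \emph{elementary} system, whose observables are generated by an irreducible representation of the Poincar\'e group. If the squared mass is non-negative, the polar decomposition of the generator of time translations provides a complex structure which commutes with the representation, and hence with the observables. Gantner \cite{gantner} conjectured that every physical quaternionic system is a complex one in disguise, and verified this for elementary systems. These arguments do not reach quantum fields or many-body systems, whose observables are not functions of the symmetry generators.

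Our \emph{idea} is to count states. In a real or quaternionic system the frequencies of the dynamics come in pairs $\pm\lambda$ (see \cite{baez}). Two non-interacting copies of the system have the frequencies $\pm\lambda\pm\lambda'$. If each copy has infinitely many levels, then the frequency $\lambda-\lambda=0$ is infinitely degenerate, as in the two-electron Dirac equation of Brown and Ravenhall \cite{BR}. A complex theory avoids this, because the two signs are tied to the eigenvalues $\pm i$ of a complex structure which the copies share. Now an infinite degeneracy within a bounded region contradicts a basic requirement of thermodynamics: a bounded part of phase space contains essentially finitely many states. Haag and Swieca \cite{HS} and Buchholz and Wichmann \cite{BW} made this requirement precise for quantum fields, for purposes unrelated to the choice of scalars.

The counting argument does not apply as it stands. A region of an interacting theory has no Hamiltonian of its own and no energy levels, and it need not correspond to a tensor factor of the Hilbert space. We prove that the conclusion holds nevertheless.

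\subsection{Nuclear systems and main results}

\textit{Fix a separable Hilbert space $\sH$ over $\R$ or $\bH$}, and denote by $\gB(\sH)$ the real $C^*$-algebra of its bounded (right) linear operators. A \emph{von Neumann algebra on $\sH$} is a weakly closed real $^*$-subalgebra of $\gB(\sH)$ containing the identity $\I$. It is a \emph{factor} if its self-adjoint central elements are multiples of $\I$. A \emph{complex structure} is an anti self-adjoint unitary operator. The centre of a factor is either $\R\I$ or $\R\I+\R J$, where $J$ is a complex structure, unique up to sign. In the second case we call the factor \emph{complex}: it is then an ordinary complex factor in which $J$ is the multiplication by $i$. The terms \emph{finite} and \emph{type I} refer to the complexification of the algebra.

\textit{Fix also a strongly continuous unitary group $U_t=e^{tK}$ on $\sH$ and a unit vector $\OO$ with $U_t\OO=\OO$ for all $t$}. Put $\alpha_t(A):=U_tAU_t^{-1}$. A \emph{symmetry} is a real linear isometric bijection $V$ of $\sH$ with $V\OO=\OO$ and $VU_t=U_tV$. A \emph{time reversal} is defined in the same way with $VU_t=U_{-t}V$.

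Recall that a linear map between Banach spaces is nuclear if it has the form $\sum_k\varphi_k(\cdot)\xi_k$ with $\sum_k\|\varphi_k\|\,\|\xi_k\|<\infty$. We say that a von Neumann algebra $\gN$ is \emph{nuclear} if, for every $\vep>0$, there is a continuous probability density $h$ with support in $(-\vep,\vep)$ such that the real linear map
\begin{equation}\label{eq:nuc}
\gN\ni A\longmapsto\int h(t)\,U_tA\OO\,dt\in\sH
\end{equation}
is nuclear. This is a property of the triple $(\gN,U,\OO)$, unrelated to nuclearity of $C^*$-algebras. It says that few excitations of $\OO$ survive a finite time resolution, and it treats both signs of the frequency alike. It follows from the Buchholz--Wichmann condition for the maps $A\mapsto e^{-\beta|K|}A\OO$ (Lemma \ref{lem:BW}), which holds for the local algebras of the free massive field \cite{BW}. The same maps are used in \cite{jaekel} for thermal states, where the spectrum is not one-sided.

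Our first result concerns two identical subsystems. They may interact with each other and with an environment.

\vspace{1em}

\noindent\textbf{Theorem A (composition of identical systems).} \textit{Let $\gR_1$ and $\gR_2=V\gR_1V^{-1}$ be commuting factors on $\sH$, where $V$ is a symmetry, and let $\gS$ be the von Neumann algebra they generate. Suppose that}
\begin{itemize}
\item \textit{$\gS$ is nuclear and $\OO$ is separating for $\gS$,}
\item \textit{there is a non-finite von Neumann algebra $\gN$ with $\alpha_t(\gN)\subset\gR_1$ for all small $|t|$.}
\end{itemize}
\textit{Then $\gR_1$ and $\gR_2$ are complex, with the same complex structure $J$. Multiplication embeds the algebraic tensor product $\gR_1\otimes_\C\gR_2$ into $\gS$. If the factors are of type I, then $\gR_k\simeq\gB(\sK_k)$ and $\gS\simeq\gB(\sK_1\otimes_\C\sK_2)$ for complex Hilbert spaces $\sK_1$, $\sK_2$.}

\vspace{1em}

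The second hypothesis asks for infinitely many orthogonal equivalent propositions which stay in the subsystem for a short time. It is a local counterpart of Sol\`er's infinite orthonormal sequence. Only one symmetry is needed, so the theorem also applies to systems of finite volume.

We now pass to infinitely extended systems. A \emph{local system} is a family $\Loc$ of von Neumann algebras on $\sH$, the \emph{local algebras}, which is directed by inclusion and has the following properties.
\begin{itemize}
\item[(L1)] For every $\gN\in\Loc$ and $\tau>0$, some $\gR\in\Loc$ contains $\alpha_t(\gN)$ for all $|t|\le\tau$.
\item[(L2)] There are symmetries $V_1,V_2,\ldots$ permuting $\Loc$ such that, for every $\gN,\gR\in\Loc$, the algebra $V_j\gN V_j^{-1}$ commutes with $\gR$ for all large $j$.
\item[(L3)] The von Neumann algebra $\gM$ generated by $\Loc$ is a factor.
\end{itemize}
These express finite speed of propagation, homogeneity of space together with locality, and absence of superselection rules. The system is \emph{nuclear} if every local algebra is. Our main result is the following.

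\vspace{1em}

\noindent\textbf{Theorem B (nuclear local systems are complex).} \textit{Consider a nuclear local system in which some local algebra is not finite of type I. Then $\gM$ is complex. Its complex structure $J$ has the following additional properties.}
\begin{itemize}
\item[$(1)$] \textit{$J$ commutes with $U_t$ and with every symmetry permuting $\Loc$.}
\item[$(2)$] \textit{$J$ anticommutes with every time reversal permuting $\Loc$.}
\item[$(3)$] \textit{If $\OO$ is separating for the local algebras, then $J$ belongs to every sufficiently large local algebra which is a factor.}
\end{itemize}

\vspace{1em}

This establishes the expectation of \cite{GMP} and the conjecture of \cite{gantner} for these systems. In contrast with \cite{MO1,MO2}, there is no Lorentz symmetry and no condition on the mass, and $\OO$ need not be a vacuum. The operator $J$ is not obtained from the polar decomposition of $K$, which would give a wrong answer in a thermal state. Point $(2)$ gives a precise form to the link between the imaginary unit and the direction of time advocated by Gibbons \cite{gibbons}. The exception in the theorem is necessary: real spin lattices exist.

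In relativistic theories the exception disappears. Let $O\mapsto\gA(O)$ be an inclusion preserving map from the bounded open subsets of Minkowski spacetime to von Neumann algebras on $\sH$. We call it a \emph{Poincar\'e covariant net} if algebras of spacelike separated regions commute and there is a strongly continuous unitary representation $W$ of the universal cover of the proper orthochronous Poincar\'e group such that $W(\gamma)\OO=\OO$, $W(\gamma)\gA(O)W(\gamma)^{-1}=\gA(\gamma O)$, and $U$ is the subgroup of time translations. \emph{Nothing is assumed about the location of the energy-momentum spectrum.}

\vspace{1em}

\noindent\textbf{Theorem C (the relativistic case).} \textit{Consider a Poincar\'e covariant net in spacetime dimension at least three, whose local algebras are nuclear and generate a factor $\gM\neq\R\I$. Then $\gM$ is complex and its complex structure commutes with $W$.}

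\vspace{1em}

Once $J$ is available, $-JK$ is a self-adjoint Hamiltonian. Its positivity is usually an independent axiom. It follows from a second standard phase space condition, the compactness condition of Fredenhagen and Hertel (see \cite{BP}), again stated without reference to signs. Let $E_\rho$ be the spectral projector of $|K|$ for the interval $[0,\rho]$.

\vspace{1em}

\noindent\textbf{Theorem D (positivity of the energy).} \textit{Consider a nuclear local system in which some local algebra is not finite and $\gM\OO$ spans a dense subspace of $\sH$. Suppose that the map $\gN\ni A\mapsto E_\rho AE_\rho\in\gB(\sH)$ is compact for every $\gN\in\Loc$ and $\rho>0$. Then the sign of $J$ can be chosen in such a way that $-JK=|K|\ge0$.}

\vspace{1em}

The proofs share two steps. In the first, nuclearity is used to \emph{construct} local operators which act on $\OO$ with a sharp frequency and an amplitude that is not small. They replace the missing energy levels. In the second, such an operator is multiplied by the complex conjugate of a copy located elsewhere. The frequencies cancel, and nuclearity forces the product to vanish in the limit. This can happen only if the complexified algebra has a non-trivial centre. The second step uses only the compactness of the maps \eqref{eq:nuc}. We do not know whether compactness is enough for the first.

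\subsection{Structure of the paper}

Section \ref{sec:prel} collects facts on complexification and nuclear maps. Section \ref{sec:sharp} contains the two steps just described. In Section \ref{sec:main} we prove Theorems A and B and give examples showing that their main hypotheses are needed. Section \ref{sec:poincare} contains the proof of Theorem C. In Section \ref{sec:appl} we prove Theorem D and return to the quaternionic questions raised in \cite{GMP}.

%%%%%%%

\section{Preliminaries}\label{sec:prel}

We use freely the basic theory of complex von Neumann algebras, for which we refer to \cite{takesaki}. The closed linear span of a set $S$ of vectors is denoted by $[S]$.

\subsection{Complexification}

Regard $\sH$ as a real Hilbert space with scalar product $\mathrm{Re}\langle\cdot|\cdot\rangle$. Let $\cH:=\sH\otimes_\R\C$, with scalar product antilinear in the first entry, and let $\Gamma$ be the conjugation of $\cH$ which fixes $\sH$. Real linear operators on $\sH$ extend to complex linear operators on $\cH$, denoted by the same letters. The bounded operators obtained in this way are the fixed points of $A\mapsto\overline{A}:=\Gamma A\Gamma$. From now on $i$ is the scalar of $\cH$. It is an auxiliary object and has nothing to do with the quaternions. On $\cH$ we write
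\[
U_t=e^{itP_0},\qquad\omega(A):=\langle\OO|A\OO\rangle .
\]
Since $\Gamma$ is antilinear and commutes with $U_t$, we have $\Gamma P_0\Gamma=-P_0$.

If $\gN$ is a von Neumann algebra on $\sH$, then $\gN_\C:=\gN+i\gN$ is a complex von Neumann algebra on $\cH$, and its centre is the complexified centre of $\gN$. Suppose $\gN$ is a factor. The product of two anti self-adjoint central elements is a real scalar, which gives the two possibilities for the centre stated in the introduction. If the centre is $\R\I$, then $\gN_\C$ is a factor. If it is $\R\I+\R J$, then $\gN_\C$ has exactly two minimal central projectors, and
\begin{equation}\label{eq:epm}
e_\pm=\tfrac12(\I\mp iJ),\qquad\overline{e_+}=e_-,\qquad J=i(e_+-e_-).
\end{equation}

We shall often use the following fact. If $0\le x\le y$ lie in one von Neumann algebra and $0\le x'\le y'$ lie in its commutant, then
\begin{equation}\label{eq:mono}
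0\le xx'\le yy'.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $\gF$ be a factor on $\sH$ and let $V$ be a symmetry such that $V\gF V^{-1}$ commutes with $\gF$. If $a\,V\overline{a}V^{-1}=0$ for some non-zero positive $a\in\gF_\C$, then $\gF$ is complex and its complex structure commutes with $V$.
\end{lemma}

\begin{proof}
Put $a':=V\overline{a}V^{-1}$. For $u\in\gF_\C$ and $u'\in V\gF_\C V^{-1}$ we have $(ua)^*u'a'=u'aa'u^*=0$. Hence the central support $q$ of $a$ in $\gF_\C$, which is the projector onto $[\gF_\C a\cH]$, satisfies $q\,V\overline{q}V^{-1}=0$. In particular $q\ne0,\I$. Thus $\gF$ is complex and $q$ is one of the projectors $e_\pm$. Since $\overline q=\I-q$, we get $q\le VqV^{-1}$. Conjugating gives $\I-q\le\I-VqV^{-1}$. So $V$ commutes with $q$, and hence with $J$.
\end{proof}

\subsection{Nuclear maps}

Nuclearity of a complex von Neumann algebra on $\cH$ is defined by \eqref{eq:nuc} as well. It passes to subalgebras, and $\gN_\C$ is nuclear if and only if $\gN$ is. Nuclear maps are compact. The only other property we need is the following elementary relative of Pietsch's domination theorem.

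\begin{lemma}\label{lem:gauge}
Let $\Phi:\cR\to\cH$ be a nuclear map on a complex von Neumann algebra. Then there are a positive linear functional $\varphi$ on $\cR$ and a compact convex set $Z\subset\cH$ containing $0$ such that $\Phi(x)\in\varphi(x)Z$ for every $x\ge0$.
\end{lemma}

\begin{proof}
Decomposing each functional into four positive ones, we can write $\Phi=\sum_k\varphi_k(\cdot)\xi_k$ with states $\varphi_k$ and $\sum_k\|\xi_k\|<\infty$. Choose $t_k>0$ with $\sum_kt_k<\infty$ and $\|\xi_k\|/t_k\to0$. Put $\varphi:=\sum_kt_k\varphi_k$ and let $Z$ be the closed convex hull of $0$ and the vectors $\xi_k/t_k$. Then $Z$ is compact and $\Phi(x)=\sum_kt_k\varphi_k(x)\,\xi_k/t_k\in\varphi(x)Z$.
\end{proof}

\begin{lemma}\label{lem:BW}
Suppose that, for some $c,n>0$ and all $\beta\in(0,1]$, the map $\gN\ni A\mapsto e^{-\beta|K|}A\OO$ is nuclear with nuclear norm at most $\exp(c\beta^{-n})$. Then $\gN$ is nuclear.
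\end{lemma}

\begin{proof}
Fix $\theta$ with $n/(n+1)<\theta<1$. There are smooth probability densities $h$ with arbitrarily small support around $0$ such that $\hat h(s):=\int h(t)e^{its}dt=O(\exp(-|s|^\theta))$: take bump functions in a Gevrey class of order smaller than $1/\theta$. The complexification of \eqref{eq:nuc} is the sum over $k\ge1$ of the maps $A\mapsto\hat h(P_0)\ind_{[k-1,k)}(|P_0|)A\OO$. Using the hypothesis with $\beta=k^{-1/(n+1)}$, we see that the nuclear norm of the $k$-th term is
\[
O\big(\exp\big(-(k-1)^\theta+(1+c)k^{n/(n+1)}\big)\big).
\]
These bounds are summable.
\end{proof}

%%%%%%%

\section{Local operators with sharp frequency}\label{sec:sharp}

This section takes place entirely in $\cH$. For Theorem C we have to keep track of one spatial momentum besides the frequency, so we allow a group with $m\in\{1,2\}$ parameters. The other theorems use only $m=1$.

\begin{assumption}\label{ass}
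Let $U(x)=e^{ix\cdot P}$, $P=(P_0,\ldots,P_{m-1})$, be a strongly continuous unitary representation of $\R^m$ on $\cH$ which fixes $\OO$ and extends $U_t$. Put $\alpha_x(A):=U(x)AU(x)^{-1}$, and let $|x|$ be the maximum norm. Fix $\vep>0$ and complex von Neumann algebras $\cN$ and $\cR$ on $\cH$ such that $\cR$ is nuclear and $\alpha_x(\cN)\subset\cR$ for $|x|\le4\vep$.
\end{assumption}

\subsection{Sharp sequences}

For $k\in L^1(\R^m)$ put $\alpha_k(A):=\int k(x)\alpha_x(A)\,dx$. Fix a continuous probability density $h$ on $\R^m$, with support in $\{|x|<\vep\}$, such that $A\mapsto\alpha_h(A)\OO$ is nuclear on $\cR$. For $m=2$, take the product of a density as in \eqref{eq:nuc} with any such density in the second variable.

If $x\mapsto\alpha_x(B)$ is of class $C^1$ in norm, we write $[P_\mu,B]$ for $-i\partial_\mu\alpha_x(B)|_{x=0}$. Then $B\OO\in D(P_\mu)$ and $P_\mu B\OO=[P_\mu,B]\OO$.

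\begin{definition}\label{def:sharp}
Let $B_n$ be operators with $\|B_n\OO\|=1$ and $x\mapsto\alpha_x(B_n)$ of class $C^1$ in norm. Let $p_n\in\R^m$ and put $D_{n,\mu}:=[P_\mu,B_n]-p_{n,\mu}B_n$. The sequence $(B_n)$ is \emph{sharp with momenta $p_n$} if there are positive operators $b_n$ such that:
\begin{itemize}
\item[(a)] $\alpha_x(B_n)$ and $\alpha_x(b_n)$ belong to $\cR$ for $|x|\le2\vep$,
\item[(b)] $B_n^*B_n\le b_n$ and $D_{n,\mu}^*D_{n,\mu}\le b_n$ for every $\mu$,
\item[(c)] the sets $\{b_n\OO\}_n$ and $\{\alpha_h(B_n^*B_n)\OO\}_n$ are precompact in $\cH$.
\end{itemize}
In this case we write $s:=\sup_n\|b_n\OO\|$. \bs
\end{definition}

The norms $\|B_n\|$ need not be bounded, but (b) and (c) allow us to truncate. For $r>0$ put $q_n:=\ind_{(r,\infty)}(b_n)$ and $T_n:=B_n(\I-q_n)$. Then
\begin{equation}\label{eq:trunc}
T_n^*T_n\le b_n,\qquad\|T_n\|^2\le r,\qquad\|(B_n-T_n)\OO\|^2\le\omega(b_nq_n)\le s^2/r .
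\end{equation}

We obtain sharp sequences from Fourier coefficients. Fix a non-zero smooth function $g\ge0$ with compact support in $\{h>0\}$. Put $f:=g*g$, $\Lambda:=\frac{\pi}{2\vep}\mathbb{Z}^m$ and $\chi_p(x):=e^{-ip\cdot x}$. For $X\in\cN$ and $p\in\Lambda$ define
\[
A_p(X):=\alpha_{g\chi_p}(X),\qquad B_p(X):=\alpha_{g\chi_p}(A_p(X))=\alpha_{f\chi_p}(X).
\]
For continuous $F:\R^m\to\cH$ with support in $\{|x|<2\vep\}$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_{p\in\Lambda}\left\|\int\chi_p(x)F(x)\,dx\right\|^2=(4\vep)^m\int\|F(x)\|^2dx .
\end{equation}
In particular,
\begin{equation}\label{eq:c0}
\sum_{p\in\Lambda}\|B_p(X)\OO\|^2=c_0\|X\OO\|^2,\qquad\text{where }c_0:=(4\vep)^m\|f\|_2^2>0 .
\end{equation}
Every single term in \eqref{eq:c0} may be tiny. The next result says that one of the coefficients can nevertheless be normalized with uniform bounds. Selecting a frequency by means of Parseval's identity is a device familiar from the Gearhart--Pr\"uss theorem \cite{pruss}. Here it is combined with Lemma \ref{lem:gauge}.

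\begin{proposition}\label{prop:ampl}
For every $n$, let $X_n\in\cN$ with $\|X_n\|\le1$, let $\Lambda_n\subset\Lambda$ and let $w_n:\Lambda\to[0,\infty)$. Suppose that
\[
\sum_{p\in\Lambda}w_n(p)\le1\qquad\text{and}\qquad c:=\inf_n\sum_{p\in\Lambda_n}\|B_p(X_n)\OO\|^2>0 .
\]
Then there are a constant $C$ and points $p_n\in\Lambda_n$ such that $r_n:=\|B_{p_n}(X_n)\OO\|>0$, $w_n(p_n)\le Cr_n^2$, and the sequence $B_n:=r_n^{-1}B_{p_n}(X_n)$ is sharp with momenta $p_n$.
\end{proposition}

\begin{proof}
Let $\varphi$ and $Z$ be given by Lemma \ref{lem:gauge} for the map $\cR\ni A\mapsto\alpha_h(A)\OO$. Fix $n$ and define
\begin{align*}
u(p)&:=\varphi\big(A_p(X_n)^*A_p(X_n)+B_p(X_n)^*B_p(X_n)\big)+w_n(p),\\
v(p)&:=\|B_p(X_n)\OO\|^2 .
\end{align*}
By \eqref{eq:parseval}, every finite sum over $p$ of the arguments of $\varphi$ is bounded by $(4\vep)^m(\|g\|_2^2+\|f\|_2^2)\I$. Hence $\sum_pu(p)\le c_1$ for a constant $c_1>0$ independent of $n$. Put $C:=2c_1/c$. If $u(p)>Cv(p)$ for every $p\in\Lambda_n$ with $v(p)>0$, then summing gives $c\le c_1/C=c/2$, which is false. So there is $p_n\in\Lambda_n$ with
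\begin{equation}\label{eq:good}
v(p_n)=r_n^2>0\qquad\text{and}\qquad u(p_n)\le Cr_n^2 .
\end{equation}

Put $A:=r_n^{-1}A_{p_n}(X_n)$. Then $B_n=\alpha_{g\chi_{p_n}}(A)$, and differentiation gives $D_{n,\mu}=i\,\alpha_{(\partial_\mu g)\chi_{p_n}}(A)$. If $k$ is continuous with compact support in $\{h>0\}$, the Cauchy--Schwarz inequality gives, for every $\psi\in\cH$,
\[
\|\alpha_k(A)\psi\|^2\le\left(\int\frac{|k|^2}{h}\right)\int h(x)\|\alpha_x(A)\psi\|^2dx=\left(\int\frac{|k|^2}{h}\right)\langle\psi|\alpha_h(A^*A)\psi\rangle .
\]
Let $\kappa$ be the largest of the numbers $\int g^2/h$ and $\int(\partial_\mu g)^2/h$. Then (b) holds with $b_n:=\kappa\,\alpha_h(A^*A)$. Both $B_n$ and $b_n$ lie in the von Neumann algebra generated by the $\alpha_x(\cN)$ with $|x|\le2\vep$, which gives (a). Finally, \eqref{eq:good} gives $\varphi(A^*A)\le C$ and $\varphi(B_n^*B_n)\le C$. Hence $b_n\OO\in\kappa CZ$ and $\alpha_h(B_n^*B_n)\OO\in CZ$, which is (c).
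\end{proof}

\subsection{Cancellation of opposite frequencies}

\begin{definition}
A \emph{mirror} is a unitary or antiunitary operator $\Theta$ on $\cH$ with the following properties:
\begin{itemize}
\item $\Theta\OO=\OO$, $\Theta P_0\Theta^{-1}=-P_0$ and, if $m=2$, $\Theta P_1\Theta^{-1}=P_1$,
\item $\cR^\Theta:=\Theta\cR\Theta^{-1}$ commutes with $\cR$, and the von Neumann algebra $\cR\vee\cR^\Theta$ which they generate is nuclear.
\end{itemize}
Given a sharp sequence $(B_n)$, a mirror $\Theta$ and $|y|\le2\vep$, we put
\[
\zeta_n(\Theta,y):=B_n\,\Theta\alpha_y(B_n)\Theta^{-1}\OO .\quad\text{\bs}
\]
\end{definition}

\begin{lemma}\label{lem:cancel}
The vectors $\zeta_n=\zeta_n(\Theta,y)$ satisfy $\|\zeta_n\|\le s$, $\|P_0\zeta_n\|\le2s$ and, if $m=2$, $\|(P_1-2p_{n,1})\zeta_n\|\le2s$. Moreover, the set $\{\zeta_n\}_n$ is precompact.
\end{lemma}

\begin{proof}
Write $Y^\sharp:=\Theta\alpha_y(Y)\Theta^{-1}$. By Definition \ref{def:sharp}(a), the operators $B_n$, $D_{n,\mu}$, $b_n$ lie in $\cR$ and their images under $\sharp$ lie in $\cR^\Theta$.

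\textit{Step I.} Put $\sigma_0:=-1$ and $\sigma_1:=1$. Then $[P_\mu,B_n^\sharp]=\sigma_\mu(p_{n,\mu}B_n^\sharp+D_{n,\mu}^\sharp)$, so
\[
\big(P_\mu-(1+\sigma_\mu)p_{n,\mu}\big)\zeta_n=D_{n,\mu}B_n^\sharp\OO+\sigma_\mu B_nD_{n,\mu}^\sharp\OO .
\]
If each of $Y_1,Y_2$ is $B_n$ or $D_{n,\mu}$, then \eqref{eq:mono} gives
\[
\|Y_1Y_2^\sharp\OO\|^2=\omega\big(Y_1^*Y_1(Y_2^*Y_2)^\sharp\big)\le\omega(b_nb_n^\sharp)\le s^2 .
\]
The three estimates follow.

\textit{Step II.} Let $q_n$ and $T_n$ be as in \eqref{eq:trunc}. We claim that
\begin{equation}\label{eq:unif}
\lim_{r\to\infty}\sup_n\|\zeta_n-T_nT_n^\sharp\OO\|=0 .
\end{equation}
Since $B_nB_n^\sharp-T_nT_n^\sharp=B_nq_nB_n^\sharp+T_n(B_nq_n)^\sharp$, inequality \eqref{eq:mono} gives
\[
\|\zeta_n-T_nT_n^\sharp\OO\|\le\omega\big(b_nq_n\,b_n^\sharp\big)^{1/2}+\omega\big((b_nq_n)^\sharp\,b_n\big)^{1/2}.
\]
Let $\eta>0$. There is a finite set of indices $L$ such that, for every $n$, some $l\in L$ satisfies $\|(b_n-b_l)\OO\|=\|(b_n^\sharp-b_l^\sharp)\OO\|\le\eta$. Replace the last factor in the two expectations by $b_l^\sharp$ and $b_l$, respectively. This changes each of them by at most $s\eta$. By \eqref{eq:mono} and \eqref{eq:trunc}, each of the new expectations is at most $\max_{l\in L}\|b_l\|\,s^2/r$. As $\eta$ is arbitrary, \eqref{eq:unif} follows.

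\textit{Step III.} Given $\eta>0$, choose $r$ such that the supremum in \eqref{eq:unif} is at most $\eta$. Choose a probability density $k$ on $\R$ with support in $(-\eta,\eta)$ such that $\Phi(A):=\int k(t)U_tA\OO\,dt$ is nuclear on $\cR\vee\cR^\Theta$. By Step I we have $\|U_t\zeta_n-\zeta_n\|\le2s|t|$, and hence
\[
\|\zeta_n-\Phi(T_nT_n^\sharp)\|\le(2s+1)\eta .
\]
Since $\|T_nT_n^\sharp\|\le r$ and $\Phi$ is compact, the set $\{\Phi(T_nT_n^\sharp)\}_n$ is precompact. Therefore $\{\zeta_n\}_n$ is totally bounded.
\end{proof}

\begin{proposition}\label{prop:a}
For every sharp sequence there is a positive $a\in\cR$ with $\omega(a)>0$ and with the following property. If $\Theta$ is a mirror such that $\zeta_n(\Theta,y)\to0$ weakly for every $|y|\le2\vep$, then
\[
\omega(a\,\Theta a\Theta^{-1})=0 .
\]
\end{proposition}

\begin{proof}
The operators $d_n:=\alpha_h(B_n^*B_n)\in\cR$ are positive and $\omega(d_n)=1$. Choose $\delta>0$ with $\delta\sup_n\|d_n\OO\|^2\le1/2$ and put $G(t):=t/(1+\delta t)$. This function is bounded on $[0,\infty)$ and satisfies $t-\delta t^2\le G(t)\le t$. Passing to a subsequence, we may assume that $d_n\OO$ converges in norm to a vector $\xi$ and that $G(d_n)$ converges weakly to a positive $a\in\cR$. Then $\omega(a)\ge1/2$.

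Let $\Theta$ be as in the statement. By Lemma \ref{lem:cancel}, $\|\zeta_n(\Theta,y)\|$ is bounded by $s$ and tends to $0$ for each $y$. There is a diagonal matrix $N$ with entries $\pm1$ such that $U(x)\Theta=\Theta U(Nx)$. Using the invariance of $\OO$ and dominated convergence, we get
\[
\langle d_n\OO|\Theta d_n\OO\rangle=\iint h(x)h(y)\,\|\zeta_n(\Theta,y-Nx)\|^2dx\,dy\longrightarrow0 .
\]
Thus $\langle\xi|\Theta\xi\rangle=0$. On the other hand, \eqref{eq:mono} gives
\[
0\le\omega\big(G(d_n)\,\Theta G(d_l)\Theta^{-1}\big)\le\langle d_n\OO|\Theta d_l\OO\rangle .
\]
Let first $n\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Escaping sequences}

In this subsection $m=1$. To apply Proposition \ref{prop:a} we need weak convergence of the vectors $\zeta_n$ to zero. This is where the type of $\cN$ enters.

\begin{lemma}\label{lem:escape}
Let $\Pi_1,\Pi_2,\ldots$ be orthogonal projectors of $\cH$. Suppose that there are contractions $X_k\in\cN$ such that $\inf_k\|X_k\OO\|>0$ and
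\begin{equation}\label{eq:escape}
\Pi_j\,\alpha_t(X_k)^*\longrightarrow0\quad\text{strongly as $k\to\infty$, for every $j$ and $|t|\le2\vep$.}
\end{equation}
Then there is a sharp sequence such that $\|\Pi_jB_n^*\psi\|\to0$ for every $j$ and every $\psi$ in a dense subset of $\cH$.
\end{lemma}

\begin{proof}
Let $\{\psi_l\}_l$ be dense in $\cH$. By \eqref{eq:parseval} and dominated convergence,
\[
\sum_{p\in\Lambda}\|\Pi_jB_p(X_k)^*\psi_l\|^2=4\vep\int f(t)^2\|\Pi_j\alpha_t(X_k)^*\psi_l\|^2dt\longrightarrow0\quad\text{as }k\to\infty .
\]
Hence we can choose $k(n)$ such that $w_n(p):=n\sum_{j,l\le n}\|\Pi_jB_p(X_{k(n)})^*\psi_l\|^2$ has sum at most $1$. By \eqref{eq:c0}, Proposition \ref{prop:ampl} applies to $X_{k(n)}$, $w_n$ and $\Lambda_n=\Lambda$. It gives a sharp sequence with $\|\Pi_jB_n^*\psi_l\|^2\le C/n$ for $j,l\le n$.
\end{proof}

\begin{remark}\label{rem:inf}
Suppose that $\cN$ has a properly infinite central projector $z$ with $\omega(z)>0$. Then there are partial isometries $X_k\in\cN$ with $X_k^*X_k=z$ and with mutually orthogonal ranges. They satisfy $\|X_k\OO\|^2=\omega(z)$ and $X_k^*\to0$ strongly. So Lemma \ref{lem:escape} applies to any projectors $\Pi_j$, in particular to $\Pi_j=\I$. \bs
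\end{remark}

For algebras of type II$_1$ we use the following substitute. It is close in spirit to the intertwining criterion of Popa \cite{popa}.

\begin{lemma}\label{lem:II}
Let $\cQ\subset\cS$ be finite von Neumann algebras on $\cH$ and let $\Pi$ be the projector onto $[\cQ\OO]$. If $X_k\in\cS$ are mutually anticommuting self-adjoint contractions which commute with $\cQ$, then $\Pi X_k\to0$ strongly.
\end{lemma}

\begin{proof}
The operators $\Pi X_k$ vanish on $[\cS\OO]^\perp$. Let $\tau$ be a faithful normal tracial state of $\cS$. Every normal state of $\cS$ is a vector state in $L^2(\cS,\tau)$, so the $\cS$-module $[\cS\OO]$ embeds into $L^2(\cS,\tau)$. We may therefore work in the latter space. We regard $\cS$ as a subspace of it and denote by $\xi\mapsto\xi^*$ the isometric extension of the adjoint.

For the same reason, $\omega|_\cQ$ is the vector state of some $\OO_0\in L^2(\cQ,\tau)$. Let $v$ be the partial isometry with initial space $[\cQ\OO_0]$ such that $vy\OO_0=y\OO$ for $y\in\cQ$. It commutes with $\cQ$, and $vv^*=\Pi$. Let $\xi$ be the image under $v$ of the trace vector. Since the range of $v^*$ lies in $L^2(\cQ,\tau)$, we have for every $c\in\cS$
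\[
\|\Pi X_kc\|=\|v^*X_kc\|=\sup_y|\langle y\xi|X_kc\rangle|=\sup_y|\langle X_ky|c\,\xi^*\rangle| ,
\]
where $y$ runs over the elements of $\cQ$ with $\tau(y^*y)\le1$. The last equality is the trace property. Hence $\|\Pi X_kc\|\le\|Q_kc\,\xi^*\|$, where $Q_k$ is the projector onto $[X_k\cQ]$. For $k\ne l$ and $y\in\cQ$ we have $\tau(X_kX_ly)=\tau(X_lX_ky)=-\tau(X_kX_ly)$. So the $Q_k$ are mutually orthogonal and tend strongly to $0$. As $\cS$ is dense in $L^2(\cS,\tau)$, the claim follows.
\end{proof}

We can now state the result on which Theorems A and B rest.

\begin{theorem}\label{thm:core}
Let $m=1$, let $\Theta_1,\Theta_2,\ldots$ be mirrors and let $z$ be a central projector of $\cN$ with $\omega(z)>0$. Suppose that one of the following holds.
\begin{itemize}
\item[$(\mathrm{i})$] $z$ is properly infinite.
\item[$(\mathrm{ii})$] $\cN z$ is of type II$_1$ and every algebra $\cR\vee\cR^{\Theta_j}$ is finite.
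\end{itemize}
Then there is a positive $a\in\cR$ such that $\omega(a)>0$ and $\omega(a\,\Theta_ja\Theta_j^{-1})=0$ for all $j$.
\end{theorem}

\begin{proof}
Let $\Pi_j$ be the projector onto $[\cR^{\Theta_j}\OO]$. In case (i), Lemma \ref{lem:escape} applies by Remark \ref{rem:inf}. In case (ii), repeated halving shows that $\cN z$ contains infinitely many commuting unital copies of $M_2(\C)$. The Jordan--Wigner construction then gives anticommuting self-adjoint $X_k\in\cN$ with $X_k^2=z$. Condition \eqref{eq:escape} is Lemma \ref{lem:II} for the operators $\alpha_t(X_k)$, with $\cQ=\cR^{\Theta_j}$ and $\cS=\cR\vee\cR^{\Theta_j}$.

In both cases, let $(B_n)$ be the sharp sequence of Lemma \ref{lem:escape}. The unit vector $\Theta_j\alpha_y(B_n)\OO$ lies in the range of $\Pi_j$. Hence $|\langle\psi|\zeta_n(\Theta_j,y)\rangle|\le\|\Pi_jB_n^*\psi\|\to0$ for $\psi$ in a dense set. The vectors $\zeta_n(\Theta_j,y)$ are bounded, so they tend weakly to $0$. Now apply Proposition \ref{prop:a}.
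\end{proof}

%%%%%%%

\section{The complex structure of nuclear systems}\label{sec:main}

\subsection{Two identical subsystems}

\begin{proof}[Proof of Theorem A]
Assumption \ref{ass} holds with $m=1$, $\cN=\gN_\C$, $\cR=(\gR_1)_\C$ and small $\vep$, and $\Theta:=V\Gamma$ is a mirror. The vector $\OO$ is separating for $\gS_\C$, because $A\OO+iB\OO=0$ with $A,B\in\gS$ implies $A\OO=B\OO=0$. Since $\cN$ is not finite, it has a non-zero properly infinite central projector $z$, and $\omega(z)>0$.

Theorem \ref{thm:core} gives a non-zero positive $a\in\cR$ with $\omega(a\,V\overline aV^{-1})=0$. The operator $a\,V\overline aV^{-1}\in\gS_\C$ is positive, so it vanishes. By Lemma \ref{lem:factor}, $\gR_1$ is complex and its complex structure satisfies $J=VJV^{-1}$. Hence $J$ is also the complex structure of $\gR_2$.

Use $J$ to make the real Hilbert space underlying $\sH$ a complex one. Then $\gR_1$ and $\gR_2$ are commuting complex factors on it. By the lemma of Murray and von Neumann \cite[Prop.~IV.4.20]{takesaki}, multiplication is injective on the algebraic tensor product of a factor and its commutant. If $\gR_1$ is of type I, the space factorizes as $\sK_1\otimes_\C\mathsf{L}$ with $\gR_1=\gB(\sK_1)\otimes\I$ and $\gR_2\subset\I\otimes\gB(\mathsf{L})$. This gives the last assertion.
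\end{proof}

\subsection{Local systems}

\begin{proof}[Proof of Theorem B]
The proof has four steps.

\textit{Step I.} We choose $\cN$ and $\cR$. If some local algebra is not finite, let $z_\gN$ denote the largest properly infinite central projector of $\gN_\C$, for $\gN\in\Loc$. If all local algebras are finite, let $z_\gN$ denote the central projector of the type II part of $\gN_\C$. A von Neumann subalgebra of a finite algebra is finite, and a von Neumann subalgebra of a finite type I algebra is of type I. Hence, in both cases, $\gN\subset\gN_1$ implies $z_\gN(\I-z_{\gN_1})=0$. The projectors $z_\gN$ thus form an increasing net. They satisfy $\overline{z_\gN}=z_\gN$, and by hypothesis they are not all zero. Their strong limit is a non-zero central projector of $\gM$, so it equals $\I$ by (L3).

Choose $\gN$ with $\omega(z_\gN)>0$, and choose $\gR\in\Loc$ containing $\alpha_t(\gN)$ for $|t|\le4$. Then Assumption \ref{ass} holds with $m=\vep=1$, $\cN=\gN_\C$ and $\cR=\gR_\C$.

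\textit{Step II.} Let $\Theta$ be a unitary or antiunitary operator on $\cH$ which fixes $\OO$, permutes the complexified local algebras and satisfies $\Theta P_0\Theta^{-1}=-P_0$. Put $\Theta_j:=V_j\Theta$. We claim that, \emph{for all large $j$, $\Theta_j$ commutes with no minimal central projector of $\gM_\C$}.

By (L2), $\cR^{\Theta_j}$ commutes with $\cR$ for large $j$. The algebra $\cR\vee\cR^{\Theta_j}$ lies in a complexified local algebra, so it is nuclear, and it is finite if all local algebras are. Thus Theorem \ref{thm:core} gives a positive $a\in\cR$ with
\begin{equation}\label{eq:zero}
\omega(a)>0\qquad\text{and}\qquad\omega(a\,\Theta_ja\Theta_j^{-1})=0\quad\text{for all large }j .
\end{equation}
The algebra $\gM_\C$ has one or two minimal central projectors, and $\Theta_j$ permutes them. Let $e$ be one of them with $\omega(ae)>0$. It suffices to show that $\Theta_j$ commutes with $e$ for only finitely many $j$.

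Suppose the contrary. Along a subsequence of such indices, $\Theta_j\,ae\,\Theta_j^{-1}$ converges weakly to some $y\in\gM_\C e$. By (L2), $y$ commutes with all local algebras. Hence $y=ce$ for a scalar $c$, and $c\,\omega(e)=\omega(ae)>0$. Along the same subsequence,
\[
0=\omega(a\,\Theta_ja\Theta_j^{-1})\ge\omega(a\,\Theta_j\,ae\,\Theta_j^{-1})\longrightarrow c\,\omega(ae)>0 .
\]
This contradiction proves the claim.

\textit{Step III.} Apply Step II to $\Theta=\Gamma$. It shows that $\I$ is not a minimal central projector of $\gM_\C$. Hence $\gM$ is complex. Let $J$ and $e_\pm$ be as in \eqref{eq:epm}. For large $j$, both $\Gamma$ and $V_j\Gamma$ exchange $e_+$ and $e_-$, so $V_j$ commutes with $e_\pm$. Using Step II again, we conclude that every $\Theta$ considered there exchanges $e_+$ and $e_-$.

If $V$ is a symmetry permuting $\Loc$, we take $\Theta=V\Gamma$ and get $VJ=JV$. If $V$ is a time reversal permuting $\Loc$, its complex linear extension satisfies $VP_0V^{-1}=-P_0$. We take $\Theta=V$ and get $VJ=-JV$. Finally, (L1) gives $\alpha_t(\gM)=\gM$. So $\alpha_t(J)=\pm J$, and the sign is $+$ by continuity. This proves $(1)$ and $(2)$.

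\textit{Step IV.} Suppose that $\OO$ is separating for the local algebras, and let $\gF\in\Loc$ be a factor containing $\gR$. For $\Theta=\Gamma$, \eqref{eq:zero} gives $a\,V_j\overline aV_j^{-1}=0$ for large $j$. By Lemma \ref{lem:factor}, $\gF$ has a central complex structure $J_\gF$, and $J_\gF=V_jJ_\gF V_j^{-1}$ for all large $j$. By (L2), $J_\gF$ is central in $\gM$. Hence $J_\gF=\pm J$, which proves $(3)$.
\end{proof}

\begin{remark}
The hypothesis on the type in Theorems B and D follows from a weak Reeh--Schlieder property. Suppose that $\gM$ is not commutative and that $[\gN_\C\OO]=[\gM_\C\OO]$ for one $\gN\in\Loc$. The algebra $\gM_\C$ acts faithfully on this subspace, so by (L2) the vector $\OO$ is separating for every local algebra. If a finite von Neumann algebra has a separating vector, then that vector is cyclic for no proper von Neumann subalgebra \cite{kadison}. If all local algebras were finite, we would therefore have $\gM=\gN$, and (L2) would make $\gM$ commutative. \bs
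\end{remark}

\subsection{Some examples}

The free massive scalar field, regarded as a theory on a real Hilbert space, satisfies the hypotheses of Theorems B, C and D by \cite{BW,BP}. The following three systems are not complex. Each of them violates one of our hypotheses. We describe them over $\R$, and tensoring the Hilbert space with $\bH$ gives quaternionic versions.

\subsubsection{Finitely many local levels}
Let $\sH$ be the infinite tensor product of copies of $\R^2$ indexed by $\mathbb{Z}$, taken with respect to a shift invariant product vector $\OO$. Let the local algebras be the tensor products of $M_2(\R)$ over finite sets of sites, let $U_t=\I$ and let $V_j$ be the shifts. This is a nuclear local system with $\gM=\gB(\sH)$. So the exception in Theorem B cannot be removed.

\subsubsection{No nuclearity}
Let $O\mapsto\mathcal{A}(O)$ be the net of the free massive scalar field on its complex Fock space $\mathcal{F}$. Let $\sH$ be the real Hilbert space of self-adjoint Hilbert--Schmidt operators on $\mathcal{F}$, so that $\cH=\mathcal{F}\otimes\overline{\mathcal{F}}$. Let the Poincar\'e group act by conjugation, and let $\OO$ be the projector onto the vacuum. Define $\gA(O)$ as the set of elements of the von Neumann tensor product of $\mathcal{A}(O)$ and its complex conjugate which leave $\sH$ invariant. This is a Poincar\'e covariant net with $\gM=\gB(\sH)$. Its complexification has the split and Reeh--Schlieder properties. Thus these two properties cannot replace nuclearity in Theorems B and C.

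\subsubsection{Subsystems which are not identical}
Let $\sK_1=\sK_2=\bigoplus_{n\ge0}\R^2$. Rotate the $n$-th plane of $\sK_1$ with frequency $4^n$ and that of $\sK_2$ with frequency $2\cdot4^n$. Let $u_t$ be the product group on $\sK_1\otimes_\R\sK_2$. Its frequencies $\lambda_k$ are the integers $\pm4^n\pm2\cdot4^{n'}$. Each value occurs at most twice, since its $2$-adic valuation determines the smaller summand up to sign.

Let $\sH$ be the space of Hilbert--Schmidt operators on $\sK_1\otimes_\R\sK_2$, and let $U_t$ be conjugation by $u_t$. Let $\gR_1=\gB(\sK_1)\otimes\I$ and $\gR_2=\I\otimes\gB(\sK_2)$ act by left multiplication. Take for $\OO$ a normalized injective positive trace class operator commuting with $u_t$. It is separating for $\gS$. In a common complex eigenbasis $\{\xi_k\}_k$, with $\OO\xi_k=s_k\xi_k$, the map \eqref{eq:nuc} is
\[
A\longmapsto\sum_{k,l}\hat h(\lambda_k-\lambda_l)\,s_l\,\langle\xi_k|A\xi_l\rangle\;|\xi_k\rangle\langle\xi_l| .
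\]
It is nuclear for every smooth $h$ with compact support. All hypotheses of Theorem A hold with $\gN=\gR_1$, except the existence of $V$, and both factors have centre $\R\I$.

%%%%%%%

\section{Poincar\'e covariant nets}\label{sec:poincare}

For a Poincar\'e covariant net we can make the vectors $\zeta_n$ tend weakly to zero without knowing the type of the algebras. We rotate the second copy, so that the frequencies cancel while the spatial momenta add up.

\begin{proof}[Proof of Theorem C]
If $\gM$ is complex, then $W(\gamma)JW(\gamma)^{-1}=\pm J$, and the sign is $+$ because the group is connected. So assume that the centre of $\gM$ is $\R\I$, that is, $\gM_\C$ is a factor. We must prove that $\gM$ is commutative.

Let $U(x)=e^{i(x_0P_0+x_1P_1)}$ be the translations in the $x_0x_1$-plane, and put $V_j:=U((0,j))$. For a region $O$, put
\[
S_O:=\{A\OO\;|\;A\in\gA(O)_\C,\ \|A\|\le1\}.
\]
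Given a self-adjoint operator $Q$, we say that $S_O$ is \emph{$Q$-tight} if $\|\ind_{(\rho,\infty)}(|Q|)\xi\|\to0$ as $\rho\to\infty$, uniformly in $\xi\in S_O$.

\textit{Step I. Every $S_O$ is $P_1$-tight.} Suppose that $S_O$ is not. Assumption \ref{ass} holds with $m=2$, $\vep=1$, $\cN=\gA(O)_\C$ and $\cR=\gA(O_1)_\C$ for a large region $O_1$. We have $B_p(X)\OO=\hat f(P-p)X\OO$, where $\hat f(k):=\int f(x)e^{ik\cdot x}dx$. By \eqref{eq:parseval}, $\sum_{p\in\Lambda}|\hat f(k-p)|^2=c_0$ for all $k\in\R^2$. Let $\Lambda_n$ be the set of points of $\Lambda$ whose spatial component has modulus greater than $n$. Since $\hat f$ decreases rapidly, there is $\rho_n$ such that
\[
\sum_{p\in\Lambda_n}|\hat f(k-p)|^2\ge c_0/2\qquad\text{whenever }|k_1|>\rho_n .
\]
The failure of tightness provides contractions $X_n\in\cN$ such that $\|\ind_{(\rho_n,\infty)}(|P_1|)X_n\OO\|$ is bounded away from $0$. By the spectral theorem, Proposition \ref{prop:ampl} applies with $w_n=0$. We obtain a sharp sequence with $|p_{n,1}|\to\infty$.

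Let $\gamma$ be a lift of the rotation by $\pi$ in the $x_1x_2$-plane, and put $\Theta_j:=V_jW(\gamma)\Gamma$. The conjugation $\Gamma$ reverses $P_0$ and $P_1$, while $W(\gamma)$ reverses $P_1$ only. Hence $\Theta_j$ is a mirror for large $j$. For $\psi\in D(P_1)$, Lemma \ref{lem:cancel} gives
\[
2|p_{n,1}|\,|\langle\psi|\zeta_n(\Theta_j,y)\rangle|\le s\|P_1\psi\|+2s\|\psi\| .
\]
So the bounded sequence $\zeta_n(\Theta_j,y)$ tends weakly to $0$. Proposition \ref{prop:a} gives $a\in\cR$ satisfying \eqref{eq:zero}. But every weak limit point of $\Theta_ja\Theta_j^{-1}$ is central in $\gM_\C$, and hence equals $\omega(a)\I$. Therefore $\omega(a\,\Theta_ja\Theta_j^{-1})\to\omega(a)^2>0$, a contradiction.

\textit{Step II. Every $S_O$ is precompact.} Let $\gamma$ be a non-trivial boost in the $x_0x_1$-plane. Since $W(\gamma)S_O=S_{\gamma O}$, Step I shows that $S_O$ is tight for $W(\gamma)^{-1}P_1W(\gamma)$. This operator is the closure of $c\,P_1+c'P_0$ with $c'\ne0$. As $P_0$ and $P_1$ commute, $S_O$ is $P_0$-tight. Hence $U_t\xi\to\xi$ as $t\to0$, uniformly in $\xi\in S_O$. The map $A\mapsto A\OO$ is therefore a norm limit of compact maps of the form \eqref{eq:nuc}.

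\textit{Step III. Every $\gA(O)_\C$ is a direct sum of full matrix algebras.} By Step II for larger regions, the unit ball of $\gA(O)_\C$ maps $Y\OO$ to a precompact set, for every local $Y$. So a bounded weakly null sequence in $\gA(O)_\C$ tends to $0$ strongly on $[\gM_\C\OO]$. The factor $\gM_\C$ acts faithfully on this subspace. Consequently, $\gA(O)_\C$ contains no weakly null sequence of partial isometries with a common non-zero initial projector. A non-atomic summand would contain such a sequence, namely the powers of a suitable unitary in a non-atomic abelian subalgebra. So would a summand which is an infinite type I factor. This proves the claim.

\textit{Step IV. Every $\gA(O)_\C$ is commutative.} Write $\beta_u:=\alpha_{(0,u)}$, and choose $u_0>0$ such that $\beta_u(\gA(O)_\C)$ commutes with $\gA(O)_\C$ for $u\ge u_0$. Let $A,B_0\in\gA(O)_\C$ and put $B:=\int k(u)\beta_u(B_0)\,du$, where $k$ is smooth with support in $(-1,1)$. It suffices to prove $[A,B]=0$.

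Choose complexified local algebras $\cN_1\subset\cN_2$ such that $\beta_u(\gA(O)_\C)\subset\cN_1$ for $|u|\le1$ and $\beta_u(\cN_1)\subset\cN_2$ for $u\in[0,u_0+2]$. The derivatives $B^{(l)}$ of $u\mapsto\beta_u(B)$ at $0$ belong to $\cN_1$. Let $\pi$ be the projection of $\cN_2$ onto one of its matrix summands. For each minimal central projector $z$ of $\cN_1$, the path $[0,u_0+2]\ni u\mapsto\pi(\beta_u(z))$ is a continuous path of projectors in a matrix algebra, so its rank is constant. Hence the kernel of the normal homomorphism $\pi\circ\beta_u|_{\cN_1}$ does not depend on $u\in[0,u_0+2]$.

The matrices $\pi(B^{(l)})$, $l\ge0$, satisfy a non-trivial linear relation. By what we have just shown, the matrices $\pi(\beta_u(B^{(l)}))$ satisfy the same relation for every $u\in[0,u_0+2]$. Thus $F(u):=\pi(\beta_u(B))$ solves a linear differential equation with constant scalar coefficients, and so it is real analytic. Since $[\pi(A),F(u)]=0$ for $u\in[u_0+1,u_0+2]$, the same holds at $u=0$. As $\pi$ is arbitrary, $[A,B]=0$.

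The local algebras form a directed family, so $\gM$ is commutative. Hence $\gM=\R\I$, contrary to the hypothesis.
\end{proof}

%%%%%%%

\section{Applications}\label{sec:appl}

\subsection{Positivity of the energy}

If both signs of the energy occurred, a distant excitation could compensate any local one. Arbitrarily high local excitations would then appear in states of bounded total energy. Step I below is the classical argument for the additivity of the spectrum (see \cite{haag}), and sharp sequences provide the local excitations.

\begin{proof}[Proof of Theorem D]
Choose $\cN$ and $\cR$ as in Step I of the proof of Theorem B. By Remark \ref{rem:inf}, there is a sharp sequence $(B_n)$, with momenta $p_n\in\R$, such that $B_n^*\psi\to0$ for $\psi$ in a dense set. Passing to a subsequence and changing the sign of $J$ if necessary, we may assume $\|e_+B_n\OO\|^2\ge1/2$. The vector $\OO_+:=\sqrt2\,e_+\OO$ has norm $1$, because $\Gamma e_+\OO=e_-\OO$. By Theorem B(1), it is fixed by $U_t$ and $V_j$. Moreover $1\le\|B_n\OO_+\|\le\sqrt2$.

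Let $\Sigma$ be the spectrum of $P_0$ on $\cK:=[\gM_\C\OO_+]$. The operator $-JK$ agrees with $P_0$ on $\cK$ and commutes with $\Gamma$, and $[\gM_\C\OO]=\cK\oplus\Gamma\cK$. The spectral projectors of $-JK$ belong to $\gB(\sH)$, so any of them which vanishes on $\gM\OO$ is zero. Hence it suffices to prove that $\Sigma$ does not contain both a positive and a negative number.

\textit{Step I.} Call an operator local if it lies in a complexified local algebra, and write $Y^{(j)}:=V_jYV_j^{-1}$. Since $\gM_\C e_+$ is a factor, (L2) implies that $Y^{(j)}e_+\to\langle\OO_+|Y\OO_+\rangle e_+$ weakly for every local $Y$. Applying this to $Y^*Y$, we get
\begin{equation}\label{eq:cluster}
\lim_{j\to\infty}\|AY^{(j)}\OO_+\|=\|A\OO_+\|\,\|Y\OO_+\|\qquad\text{for local $A$ and $Y$.}
\end{equation}
Call a local $Y$ smooth if $t\mapsto\alpha_t(Y)$ is of class $C^1$ in norm. Then $[P_0,Y]$ is local by (L1). The vectors $Y\OO_+$ with $Y$ smooth form a dense $U$-invariant subspace of $\cK$ contained in $D(P_0)$, and hence a core for $P_0|_\cK$. For smooth $A,Y$ and real $\lambda,\nu$, the Leibniz rule and \eqref{eq:cluster} give
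\begin{multline}\label{eq:add}
\limsup_{j\to\infty}\|(P_0-\lambda-\nu)AY^{(j)}\OO_+\|\\
\le\|(P_0-\lambda)A\OO_+\|\,\|Y\OO_+\|+\|A\OO_+\|\,\|(P_0-\nu)Y\OO_+\| .
\end{multline}
Taking approximate eigenvectors from the core, we conclude that $\Sigma+\Sigma\subset\Sigma$.

\textit{Step II.} Suppose that $\Sigma$ contains numbers of both signs. By Step I there is $\ell>0$ such that every real number lies within $\ell$ of $\Sigma$. So there are smooth $Y_n$ with $\|Y_n\OO_+\|=1$ and $\|(P_0+p_n)Y_n\OO_+\|\le\ell+1$.

Let $T_n$ be the truncation \eqref{eq:trunc} with $r=8s^2$. Then $\|(B_n-T_n)\OO_+\|\le1/2$, and hence
\[
\|T_n^*B_n\OO_+\|\ge|\langle T_n\OO_+|B_n\OO_+\rangle|\ge1/2 .
\]
We also have $\|(P_0-p_n)B_n\OO_+\|^2\le2\,\omega(b_n)\le2s$. By \eqref{eq:cluster} and \eqref{eq:add}, we can choose $j(n)$ so large that $\psi_n:=B_nY_n^{(j(n))}\OO_+$ satisfies
\[
\|\psi_n\|\le2,\qquad\|P_0\psi_n\|\le c_2,\qquad\|T_n^*\psi_n\|\ge1/3 ,
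\]
with $c_2$ independent of $n$.

The operators $T_n^*=(\I-q_n)B_n^*\in\cR$ are uniformly bounded and tend to $0$ on a dense set, so they tend to $0$ strongly. Hence $E_\rho T_nT_n^*E_\rho\to0$ weakly. By the compactness hypothesis this convergence holds in norm, that is, $\|T_n^*E_\rho\|\to0$. But
\[
1/3\le\|T_n^*\psi_n\|\le2\,\|T_n^*E_\rho\|+\sqrt r\,c_2/\rho .
\]
Letting first $n\to\infty$ and then $\rho\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}
If the system in Theorem D is a Poincar\'e covariant net, then $J$ commutes with $W$, and so the energy is positive in every inertial frame. The relativistic spectrum condition is thus a consequence of the hypotheses of Theorem D. \bs
\end{remark}

\subsection{Quaternionic theories and Noether's theorem}

We conclude with the meaning of Theorem B for the questions of \cite{GMP}. Recall from \cite[Thm~C]{GMP} that the left scalar multiplications of a quaternionic Hilbert space $\sH$ are the unital real $^*$-homomorphisms $\bH\ni q\mapsto L_q\in\gB(\sH)$.

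\begin{corollary}\label{cor:quat}
Let $\sH$ be quaternionic and assume the hypotheses of Theorem B. Let $\imath\in\bH$ be an imaginary unit, put $\C_\imath:=\R+\imath\R$ and $\sH_+:=\{u\in\sH\;|\;Ju=u\imath\}$. The following facts hold.
\begin{itemize}
\item[$(\mathrm{a})$] $\sH_+$ is a Hilbert space over $\C_\imath$, invariant under $\gM$ and $U$. Restriction to $\sH_+$ is an isometric $^*$-homomorphism on $\gM$ which sends $J$ to the multiplication by $\imath$. Every element of $\gM$, and every $U_t$, is the unique quaternionic extension of its restriction.
\item[$(\mathrm{b})$] Let $e^{uS}$ be a strongly continuous one-parameter unitary group which normalizes $\gM$ and commutes with $U$. Then $-JS$ is self-adjoint and conserved by $U$. It is affiliated with $\gM$ if the group lies in $\gM$.
\item[$(\mathrm{c})$] No left scalar multiplication with $L_\imath=J$ commutes with all self-adjoint elements of $\gM$.
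\end{itemize}
\end{corollary}

\begin{proof}
(a) Operators commuting with $J$ leave $\sH_+$ invariant. By \cite[Prop.~3.11]{GMP0}, recalled in \cite[Sect.~2.3]{GMP}, every bounded $\C_\imath$-linear operator on $\sH_+$ has a unique extension in $\gB(\sH)$, and the extension preserves norms, products and adjoints. This gives the assertion.

(b) We have $e^{uS}Je^{-uS}=\pm J$, and the sign is $+$ by continuity. Hence $JS=SJ$ and $-JS$ is self-adjoint. It commutes with every unitary operator which commutes with $J$ and $S$. This applies to $U_t$ and, if $e^{uS}\in\gM$, to the unitary operators of the commutant of $\gM$.

(c) Suppose that such a multiplication exists, and let $\jmath$ be an imaginary unit anticommuting with $\imath$. For self-adjoint $x,y\in\gM$, the operator $J[x,y]\in\gM$ is self-adjoint, so it commutes with $L_\jmath$. On the other hand, $L_\jmath$ anticommutes with $J$ and commutes with $[x,y]$. Hence $[x,y]=0$. Every element of $\gM$ has the form $x+Jy$ with $x,y$ self-adjoint, so $\gM$ is commutative. Then every local algebra is finite of type I, contrary to the hypothesis.
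\end{proof}

Points (a) and (b) show that one complex structure serves all generators, as was expected in \cite{GMP}. It was also suggested there that this structure could belong to a left scalar multiplication commuting with all observables, which would allow a tensor product over $\bH$. Point (c) rules this out for the systems of Theorem B, and Theorem A shows that the tensor product which occurs for identical subsystems is the one over $\C$.

%%%%%%%

\end{document}
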